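\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{definition}[theo]{Definition}

\newcommand{\Z}{{\rm Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Alt}{{\mathfrak A}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bT}{{\bf T}}
\newcommand{\bS}{{\bf S}}
\newcommand{\Proof}{\noindent{\it Proof. }}
\newcommand{\qed}{\hspace*{\fill}$Q.E.D.$\par\medskip}

\begin{document}
\title{Beauville surfaces of mixed type\\ from finite simple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\newpage
\section{Introduction}

Every algebraic curve of genus at least two has non trivial deformations. Surfaces
of general type, on the other hand, may be rigid, and the most elementary example is
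Beauville's quotient of the product of two Fermat quintics by a free action of
$\Z_5^2$ (\cite{Be}). Following Catanese (\cite{Cat}), one calls
$S=(C_1\times C_2)/G$ a {\em Beauville surface} if the curves have genus at least
two, the finite group $G$ acts freely, and the subgroup $G^0$ of the elements which
do not exchange the factors acts faithfully on each curve, with quotient
$\mathbb P^1$ and three branch points. The surface is of {\em unmixed} type if
$G=G^0$ and of {\em mixed} type otherwise. Riemann's existence theorem turns the
construction of these surfaces into a question about generators of finite groups.

For the unmixed type the simple groups are a rich source of examples. Bauer,
Catanese and Grunewald conjectured in \cite{BCG05} that every non abelian finite
simple group other than $\Alt_5$ occurs. Garion, Larsen and Lubotzky proved this up
to finitely many exceptions (\cite{GLL}), and the complete statement is due to
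Guralnick and Malle (\cite{GM}) and to Fairbairn, Magaard and Parker (\cite{FMP}).

Much less is known about the mixed type. The smallest groups have order $256$
(\cite{BCG08}), and an infinite family of $2$-groups is given in \cite{BBPV}. As
$G^0$ has index two, $G$ is never simple. There is however a construction, found in
\cite{BCG05}, which starts from a perfect group $H$ and takes
$$G=H_{[4]}:=(H\times H)\rtimes\Z_4,$$
where a generator of $\Z_4$ exchanges the two copies of $H$. Fairbairn and Pierro
(\cite{FP}) gave a name to the groups to which it applies.

\begin{definition}\label{mixable}
A non trivial finite perfect group $H$ is {\em mixable} if it has two generating
pairs $(a_1,b_1)$ and $(a_2,b_2)$ such that
\begin{itemize}
\item $a_1$ and $b_1$ have even order,
\item the orders of $a_1,b_1,a_1b_1$ are prime to the orders of $a_2,b_2,a_2b_2$.
\end{itemize}
\end{definition}

The group $\PSL(2,2^f)$ is not mixable, because its elements of even order are
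involutions. Fairbairn and Pierro conjectured that all other non abelian finite
simple groups are mixable. They verified this for the alternating groups (large
degrees had been treated in \cite{BCG05}), for the sporadic groups, and for some
families of Lie type of twisted rank one and two. To our knowledge it has remained
open for all families of higher rank.

We prove the conjecture for all but finitely many groups, together with its analogue
for direct powers.

\begin{theo}\label{main}
For every $k\ge1$ there is a number $N(k)$ with the following property. If $H$ is a
non abelian finite simple group of order greater than $N(k)$, then $H^k$ is
mixable, unless $k=1$ and $H\cong\PSL(2,2^f)$ for some $f$.
\end{theo}

The geometric counterpart is:

\begin{theo}\label{geom}
Let $H$ be a non abelian finite simple group of order greater than $N(1)$. Then
$H_{[4]}$ is the group of a Beauville surface of mixed type if and only if $H$ is not
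of the form $\PSL(2,2^f)$. Outside this family, the number of isomorphism classes of
such surfaces tends to infinity with $|H|$.
\end{theo}

This is the statement for the mixed type which corresponds to the theorem of
\cite{GLL}. It falls short of the full conjecture: we do not compute $N(1)$, and we
do not decide the finitely many groups of Lie type below this bound. The proof
depends on the classification of the finite simple groups.

As in \cite{GLL} and \cite{GM}, the two generating pairs come from tori whose orders
are nearly coprime. The additional requirement in the mixed case is the parity
condition. It forces all powers of $2$ to be removed from one of the tori, and in
characteristic $2$ it forces us to use elements which are not semisimple. We
therefore work with large unions of conjugacy classes, of which only the size needs
to be known. In this way no character values are needed, and lists of maximal
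subgroups enter directly for three families only.

In Section \ref{prel} we state a quantitative form of Theorem \ref{main} and prove
the counting criteria. Section \ref{surf} explains the passage from mixable groups
to surfaces. Section \ref{large} deals with the alternating groups and the
classical groups of large rank, and Section \ref{bounded} with the groups of bounded
rank, one case at a time. In Section \ref{moduli} we finish the proofs of the two
theorems, and in Section \ref{example} we write down an example.

\section{Group theoretic preliminaries}\label{prel}

\subsection{Spherical triples}

A {\em spherical triple} of a finite group $H$ is a triple $T=[a,b,c]$ of generators
of $H$ with $abc=1$. We write $\Sigma(T)$ for the set of all conjugates of powers of
$a$, $b$ and $c$. The group $\Aut(H)$ acts freely on the set of spherical triples,
and two triples in the same orbit are called {\em equivalent}.

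Let $\pi$ be a set of primes. A {\em $\pi$-element} is an element whose order has
all its prime factors in $\pi$, and a {\em $\pi'$-element} is one whose order has no
prime factor in $\pi$.

\begin{definition}
Let $\pi$ be a set of odd primes. We denote
\begin{itemize}
\item by $n_1(H,\pi)$ the number of equivalence classes of spherical triples of
$\pi'$-elements whose first two entries have even order,
\item by $n_2(H,\pi)$ the number of equivalence classes of spherical triples of
$\pi$-elements.
\end{itemize}
We let $n(H)$ be the maximum over all $\pi$ of $\min\{n_1(H,\pi),n_2(H,\pi)\}$.
\end{definition}

From now on, simple means non abelian, finite and simple. By a theorem of P.~Hall
(\cite{Hall}), $k$ pairwise inequivalent spherical triples of a simple group $H$ are
the coordinates of a spherical triple of $H^k$. Jones used this for the unmixed type
in \cite{Jo}. For us it has the following immediate consequence.

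\begin{lemma}\label{powers}
If $H$ is simple and $n(H)\ge k$, then $H^k$ is mixable.
\end{lemma}

Most of the paper is devoted to the proof of

\begin{prop}\label{key}
As $H$ ranges over the simple groups not of the form $\PSL(2,2^f)$, the number
$n(H)$ tends to infinity with $|H|$.
\end{prop}

It suffices to show that every infinite sequence of distinct such groups has a
subsequence along which $n(H)\to\infty$. By the classification, we need only consider
sequences of the following three kinds:
\begin{itemize}
\item[(I)] alternating groups,
\item[(II)] classical groups whose rank tends to infinity,
\item[(III)] groups of a fixed Lie type over $\F_q$, where $q\to\infty$ in a fixed
class modulo $4$.
\end{itemize}
All limits below are taken along such a sequence. We write $x\gg y$, or $y\ll x$, if
$x/y$ is bounded below by a positive constant for all but finitely many terms.

\subsection{Counting triples}

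A subset $A\subset H$ is {\em normal} if it is a union of conjugacy classes. Its
{\em density} is $\delta(A):=|A|/|H|$. For a simple group $H$ let $d(H)$ be the
least degree of a non trivial irreducible complex character, let $m(H)$ be the least
index of a proper subgroup, and put
$$\mu(H):=\min\{\,m(H),\ d(H)^2\,\}.$$
Since $m(H)>d(H)$, we have $\mu(H)\ge d(H)$.

The next lemma is the well known form, for normal subsets, of Gowers' mixing
inequality (\cite{Gow}).

\begin{lemma}\label{mixing}
Let $A,B,C$ be normal subsets of a simple group $H$, and put
$\rho:=\delta(A)\delta(B)\delta(C)$. The number $N$ of solutions of $abc=1$ in
$A\times B\times C$ satisfies
$$\left|\frac{N}{|H|^2}-\rho\right|\le\frac{\sqrt\rho}{d(H)}.$$
\end{lemma}
\Proof
Expand the characteristic functions in irreducible characters:
$1_A=\sum a_\chi\chi$, $1_B=\sum b_\chi\chi$, $1_C=\sum c_\chi\chi$. The number $N$
is the value at $1$ of their convolution, so the orthogonality relations give
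$$\frac N{|H|^2}=\sum_\chi\frac{a_\chi b_\chi c_\chi}{\chi(1)}.$$
The trivial character contributes $\rho$. Moreover $\sum|a_\chi|^2=\delta(A)$, and
similarly for $B$ and $C$. Hence $|c_\chi|\le\delta(C)^{1/2}$ and
$\sum|a_\chi b_\chi|\le(\delta(A)\delta(B))^{1/2}$, which bounds the remaining terms.
\qed

To see that most solutions generate $H$ we use

\begin{theo}[Liebeck and Shalev, \cite{LS}]\label{LS}
There is an absolute constant $c$ such that, for every simple group $H$, at most
$c|H|^2/m(H)$ pairs of elements fail to generate $H$.
\end{theo}

Suppose that normal subsets $A,B,C$ are given in each group of a sequence. We say
that $(A,B,C)$ is {\em abundant} if the number of pairwise inequivalent spherical
triples in $A\times B\times C$ tends to infinity.

\begin{prop}\label{crit}
Let $H$ range over a sequence of simple groups of Lie type with $|H|\to\infty$. If
$\rho=\delta(A)\delta(B)\delta(C)$ satisfies $\rho\,\mu(H)\to\infty$, then $(A,B,C)$
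is abundant.
\end{prop}
\Proof
Since $\rho\,d(H)^2\to\infty$, Lemma \ref{mixing} gives $(1+o(1))\rho|H|^2$
solutions. Since $\rho\,m(H)\to\infty$, Theorem \ref{LS} shows that only
$o(\rho|H|^2)$ of them fail to generate. The number of equivalence classes is
therefore at least $(1+o(1))\rho|H|/|\Out(H)|$.

Let $U$ be a Sylow subgroup for the defining characteristic. Then
$m(H)\le|H|/|U|$, so eventually $\rho|H|\ge|U|$. Finally $|U|/|\Out(H)|\to\infty$,
because for a group of rank $r$ over $\F_q$ we have $|U|\ge q^r$ and
$|\Out(H)|\ll r\log q$.
\qed

In three families in characteristic $2$ our subsets will be just too small for this
criterion. For them we use the following refinement.

\begin{prop}\label{crit2}
Let $q\to\infty$ be even, and let $H$ be $\PSL(2,q)$, $\PSL(3,q)$ or ${}^2B_2(q)$.
Suppose that
\begin{itemize}
\item $\delta(C)\gg1$,
\item $\rho\gg q^{-1}$ in the first case and $\rho\gg q^{-2}$ in the other two,
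\item every element of $A\cup B$ lies in at most two conjugates of each maximal
parabolic subgroup.
\end{itemize}
Then $(A,B,C)$ is abundant.
\end{prop}
\Proof
These groups have $O(\log q)$ conjugacy classes of maximal subgroups. The following
lower bounds hold up to constant factors (see \cite{LaSe} for the degrees, and
\cite{BHR}, \cite{Suz} for the subgroups).
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & $|H|$ & $d(H)$ & index of a non parabolic maximal subgroup\\
\hline
$\PSL(2,q)$ & $q^3$ & $q$ & $q^{3/2}$\\
$\PSL(3,q)$ & $q^8$ & $q^2$ & $q^4$\\
${}^2B_2(q)$ & $q^5$ & $q^{3/2}$ & $q^{10/3}$\\
\hline
\end{tabular}
\end{center}
Thus $\rho\,d(H)^2\to\infty$, and there are again $(1+o(1))\rho|H|^2$ solutions.

The conjugates of a subgroup $M$ contain together at most $|H|^2/[H:M]$ pairs. By
the last column, the non parabolic maximal subgroups contain only $o(\rho|H|^2)$
pairs. Now let $P$ be a maximal parabolic subgroup. It has $[H:P]$ conjugates, and
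each contains at most $2|A|/[H:P]$ elements of $A$ and at most $2|B|/[H:P]$ elements
of $B$. Together they contain at most
$$\frac{4|A||B|}{[H:P]}\ll\frac{\rho|H|^2}{q}$$
pairs from $A\times B$. So almost all solutions generate $H$, and the number of
their equivalence classes is $\gg\rho|H|/\log q$, which tends to infinity.
\qed

\subsection{Minimal degrees}

Let $H$ be a simple group of Lie type over $\F_q$, other than a Suzuki or Ree group.
By its {\em rank} $r$ we always mean the rank of the corresponding algebraic group.
By Landazuri and Seitz (\cite{LaSe}) we have $d(H)\ge cq^r$ for an absolute constant
$c>0$. Therefore
\begin{equation}\label{mu1}
\mu(H)\gg q^r.
\end{equation}
In small rank we need slightly more:
\begin{equation}\label{mu2}
\mu(H)\gg q^{r+1}\quad\hbox{if $r\in\{2,3\}$ and $H$ is not $\PSL(3,q)$ or
$\PSL(4,q)$.}
\end{equation}
Indeed $d(H)^2\gg q^{2r}$. For $G_2(q)$ one has $m(H)>d(H)\gg q^3$ by \cite{LaSe}.
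For the remaining groups and large $q$ the value of $m(H)$ is as follows
(\cite{KL}, Table 5.2.A).
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
${\rm PSU}(3,q)$ & ${\rm PSp}(4,q)$ & ${\rm PSU}(4,q)$ &
${\rm PSp}(6,q)$, $\Omega(7,q)$\\
\hline
$q^3+1$ & $(q^4-1)/(q-1)$ & $(q+1)(q^3+1)$ & $(q^6-1)/(q-1)$\\
\hline
\end{tabular}
\end{center}

\section{From mixable groups to surfaces}\label{surf}

We use the description of the mixed type given in \cite{Cat} and \cite{BCG08},
restricted to three branch points.

\begin{definition}
A {\em mixed Beauville structure} on a finite group $G$ consists of a subgroup $G^0$
of index two and a spherical triple $T$ of $G^0$ such that, for all $g\in G$ outside
$G^0$,
$$\Sigma(T)\cap g\Sigma(T)g^{-1}=\{1\}\qquad\hbox{and}\qquad g^2\notin\Sigma(T).$$
We also require that the reciprocals of the three orders have sum less than $1$.
\end{definition}

The braid group ${\bf B}_3$ acts on these structures through the moves
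$$\sigma_1[a,b,c]=[aba^{-1},a,c],\qquad \sigma_2[a,b,c]=[a,bcb^{-1},b].$$

\begin{theo}[\cite{Cat}; \cite{BCG08}, Sections 3 and 6]\label{dict}
The Beauville surfaces of mixed type with group $G$ are exactly the surfaces
$(C\times C)/G$ attached to the mixed Beauville structures $(G^0,T)$ on $G$. Here $C$
is the Galois cover of $\mathbb P^1$ with group $G^0$ and monodromy $T$. If two
structures give isomorphic surfaces, then they lie in the same orbit of
${\bf B}_3\times\Aut(G)$.
\end{theo}

Now let $H$ be perfect and $G=H_{[4]}$. Let $z$ be the element of order two of
$\Z_4$; it is central in $G$. The abelianisation of $G$ is $\Z_4$, so the only
subgroup of index two is
$$G^0=H\times H\times\langle z\rangle.$$
The following criterion is taken from \cite{BCG05} (see also \cite{FP}). We include
the short proof.

\begin{prop}\label{BCG}
Let $(a_1,b_1)$ and $(a_2,b_2)$ be as in Definition \ref{mixable}, and put
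$c_i:=(a_ib_i)^{-1}$. Then
$$T:=[\,(a_1,a_2,z),\ (b_1,b_2,z),\ (c_1,c_2,1)\,]$$
defines a mixed Beauville structure on $H_{[4]}$.
\end{prop}
\Proof
Suppose that two surjections from $H$ onto the same group send $(a_1,b_1)$ and
$(a_2,b_2)$ to the same pair. The orders are coprime, so this pair, and hence the
group, is trivial. By Goursat's lemma $T$ generates a subgroup which surjects onto
$H\times H$. It also surjects onto $\langle z\rangle$, and as $H\times H$ is perfect
it is all of $G^0$. The order of each entry is divisible by two coprime integers
greater than $1$, so it is at least $6$.

Let $g\notin G^0$ and $(x,y,\epsilon)\in\Sigma(T)\cap g\Sigma(T)g^{-1}$. Conjugation
by $g$ exchanges the two copies of $H$, so coprimality gives $x=y=1$. If
$\epsilon=z$, then an odd power of $a_1$ or of $b_1$ is trivial, which is
impossible. This proves the first condition. If $g^2$ were in $\Sigma(T)$ it would
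also be in $g\Sigma(T)g^{-1}$, hence trivial. But its image in $\Z_4$ is $z$.
\qed

For the exceptional family no other choice of triple can succeed.

\begin{prop}\label{except}
If $H=\PSL(2,2^f)$ with $f\ge2$, then $H_{[4]}$ has no mixed Beauville structure.
\end{prop}
\Proof
In $H$ every element of even order is an involution, and all involutions are
conjugate. Suppose that $T$ is a structure. Exactly two of its entries have last
coordinate $z$. The central element $z$ is not in $\Sigma(T)$, so each of these two
entries has an involution among its first two coordinates. Since $H$ is not
generated by two involutions, they cannot both have an involution in the same
coordinate. Hence they are $(i,y,z)$ and $(x,j,z)$, where $i,j$ are involutions and
$x,y$ have odd order. Taking odd powers we find $(i,1,z)$ and $(1,j,z)$ in
$\Sigma(T)$. These two elements are conjugate under an element outside $G^0$, a
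contradiction.
\qed

\section{The groups of large degree or rank}\label{large}

In this section we prove Proposition \ref{key} for sequences of the kinds (I) and
(II).

\subsection{The case: $H=\Alt_n$}\label{alt}

Although these groups are known to be mixable, we need many inequivalent triples, so
we give a direct construction. Permutations are multiplied from left to right.

Let $\cal P$ be the set of primes $p$ with $3n/4<p\le n-5$. By the prime number
theorem $|{\cal P}|\to\infty$. A transitive subgroup of $\Alt_n$ which contains a
$p$-cycle with $p\in\cal P$ is primitive, since $p>n/2$. It is then equal to
$\Alt_n$ by Jordan's theorem, since $p\le n-3$. For each $p\in\cal P$ we put
$k:=n-p$ and construct two spherical triples.

\medskip
{\it A triple with two entries of even order.} Let $c:=(1,2,\ldots,p)$ and
$a_0:=(1,p+1)(2,p+2)\cdots(k,p+k)$. Then $ca_0$ is the $n$-cycle
$$(p+1,\,1,\,p+2,\,2,\,\ldots,\,p+k,\,k,\,k+1,\,\ldots,\,p).$$
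For $n$ large we have $k+6\le p$, and we put
$$a:=\begin{cases}
a_0\,(k+1,k+3)&\hbox{if $k$ is odd,}\\
a_0\,(k+1,k+3)(k+4,k+6)&\hbox{if $k$ is even.}
\end{cases}$$
This is an even involution. Each additional transposition splits off a $2$-cycle
from $ca_0$. So $b:=(ca)^{-1}$ has cycle type $(2,n-2)$ or $(2,2,n-4)$, and its order
is even. The group $\langle a,c\rangle$ is transitive, so $E_p:=[a,b,c]$ is a
spherical triple of $\Alt_n$. No prime of $\cal P$ divides the order of $a$ or of
$b$.

\medskip
{\it A triple of $p$-cycles.} The number $l:=n-3k=3p-2n$ is odd and greater than $1$.
Let $x:=(1,2,\ldots,l)$. Divide the other $3k$ letters into three sets of size $k$.
Let $u,v,w$ be cycles of length $k+1$, each supported on one of these sets together
with the letter $1$. Put
$$O_p:=[\,w^{-1}xu,\ \ u^{-1}xv,\ \ v^{-1}x^{-2}w\,].$$
The product of the entries is $1$. Each entry is a product of three cycles which
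pairwise share only the letter $1$, so it is a cycle of length $l+2k=p$. The entries
generate a transitive group, so $O_p$ is a spherical triple of $\Alt_n$.

\medskip
Let $\pi$ consist of $\lfloor|{\cal P}|/2\rfloor$ of the primes in $\cal P$. The
triples $E_p$ with $p\notin\pi$ are counted by $n_1$, and the triples $O_p$ with
$p\in\pi$ by $n_2$. Different primes give inequivalent triples. Hence
$n(\Alt_n)\ge\lfloor|{\cal P}|/2\rfloor\to\infty$.

\subsection{The case: $H$ classical, $r\to\infty$}

Here $H$ is the central quotient of a special linear, special unitary, symplectic or
orthogonal group $\tilde H$ (in the last case we mean the group $\Omega$). This group
acts on a vector space $V$ over $\F_Q$, where $Q=q^2$ in the unitary case and $Q=q$
otherwise. We make no assumption on $q$.

In the linear case put $U:=V$. In the other cases write $V=U\oplus U^*\oplus V_0$,
where $U$ and $U^*$ are dual maximal totally singular subspaces and $\dim V_0\le2$.
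In all cases $\SL(U)\subset\tilde H$. The dimension $w$ of $U$ tends to infinity and
is at most $r+1$.

Let $k$ be the odd one of the numbers $w-3$ and $w-4$. For $j\in\{k,k+2\}$ put
$$N_j:=\frac{Q^j-1}{Q-1}.$$
The numbers $N_k$ and $N_{k+2}$ are odd, and they are coprime because $k$ and $k+2$
are. Fix a basis of $U$ and identify the span of its first $j$ vectors with
$\F_{Q^j}$. There are $N_j$ elements $\lambda\in\F_{Q^j}$ of norm $1$ over $\F_Q$.
Each defines an element $x_\lambda\in\SL(U)$ of order dividing $N_j$, which is
multiplication by $\lambda$ on this span and fixes the other basis vectors.

Put $\lambda^*:=\lambda^{-q}$ in the unitary case and $\lambda^*:=\lambda^{-1}$
otherwise. Call $\lambda$ {\em good} if it generates $\F_{Q^j}$ over $\F_Q$ and is
not Galois conjugate to $\lambda^*$ over $\F_Q$.

\begin{lemma}
For $w$ large, at least $Q^{j-1}/2$ elements of norm $1$ are good. If $\lambda$ is
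good, the centraliser of $x_\lambda$ in $\tilde H$ has order at most $Q^{j+100}$.
\end{lemma}
\Proof
The proper subfields contain $O(Q^{j/2})$ elements. Let $\lambda$ be a generator. It
is not conjugate to $\lambda^{-1}$, because the Galois group has odd order. In the
unitary case suppose that $\lambda^{-q}=\lambda^{q^{2i}}$ with $1\le i\le j$. Then
$\lambda^{q^{2i-1}}=\lambda^{-1}$, so $\lambda^{Q^{2i-1}}=\lambda$ and $2i-1=j$. Thus
$\lambda^{q^j+1}=1$, which again excludes only $O(Q^{j/2})$ elements. Since
$N_j\ge Q^{j-1}$, the first assertion follows.

For good $\lambda$, the space $V$ is the sum of the $j$-dimensional subspace above,
of its dual in $U^*$ (absent in the linear case), and of the fixed space of
$x_\lambda$, which has dimension at most $10$. These summands have no eigenvalue in
common, so the centraliser preserves them. An element of the centraliser acts on the
first by an element of $\F_{Q^j}^*$, and this determines its action on the second.
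\qed

Choose a non central involution $u\in\SL(U)$ which preserves the span of the last
three basis vectors and fixes the others. It commutes with the elements $x_\lambda$
for $j=k$. Let
\begin{itemize}
\item $A\subset H$ be the set of conjugates of the images of the $x_\lambda u$, for
$j=k$ and $\lambda$ good,
\item $D\subset H$ be the set of conjugates of the images of the $x_\lambda$, for
$j=k+2$ and $\lambda$ good,
\end{itemize}
and let $\pi$ be the set of prime divisors of $N_{k+2}$. Then $D$ consists of
$\pi$-elements, and $A$ consists of $\pi'$-elements of even order.

The element $x_\lambda$ is a power of $x_\lambda u$, so the bound on the centraliser
holds for both. Their eigenvalues determine $\lambda$ up to $2j$ possibilities. As
density does not decrease on passing from $\tilde H$ to $H$, we get
$$\delta(A),\ \delta(D)\ \ge\ \frac{Q^{-101}}{4w}\ \ge\ \frac{q^{-202}}{4(r+1)}.$$
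By (\ref{mu1}), both $\delta(A)^3\mu(H)$ and $\delta(D)^3\mu(H)$ are
$\gg q^{r-606}/r^3$. This tends to infinity with $r$, uniformly in $q\ge2$. By
Proposition \ref{crit}, $(A,A,A)$ and $(D,D,D)$ are abundant, so $n(H)\to\infty$.

\section{The groups of bounded rank}\label{bounded}

We turn to sequences of the kind (III). Implied constants may now depend on the Lie
type. In each case we shall produce a set $\pi$ of odd primes and three normal
subsets of $H$:
\begin{itemize}
\item a set $A$ of $\pi'$-elements of even order,
\item a set $C$ of $\pi'$-elements,
\item a set $D$ of $\pi$-elements.
\end{itemize}
We put $\rho_1:=\delta(A)^2\delta(C)$ and $\rho_2:=\delta(D)^3$. If $(A,A,C)$ and
$(D,D,D)$ are abundant, then $n(H)\to\infty$.

\subsection{Normal subsets coming from tori}\label{tori}

The Suzuki and Ree groups are postponed to Section \ref{suzree}. For the others write
$H=\bG^F/Z(\bG^F)$, where $\bG$ is a simple, simply connected algebraic group of rank
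$r$ with Weyl group $W$, and $F$ is a Frobenius endomorphism for $\F_q$. We use the
following standard facts (see \cite{MT}).
\begin{itemize}
\item Centralisers of semisimple elements of $\bG$ are connected.
\item A conjugacy class meets a maximal torus in at most $|W|$ elements.
\item An $F$-stable torus $\bS$ of dimension $s$ satisfies
$(q-1)^s\le|\bS^F|\le(q+1)^s$.
\end{itemize}

Below, $\bS$ will be an $F$-stable subtorus of an $F$-stable maximal torus $\bT$, and
the sublattice of cocharacters defining $\bS$ will not depend on $q$. If a root
$\beta$ of $\bT$ is non trivial on $\bS$, then
\begin{equation}\label{kernel}
|\{t\in\bS^F:\beta(t)=1\}|\ll q^{s-1}.
\end{equation}
Indeed such an element $t$ is killed by all roots in the $F$-orbit of $\beta$. The
common kernel of these roots in $\bS$ is an $F$-stable subgroup of dimension less
than $s$ with a bounded number of components.

\begin{lemma}\label{dens}
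Suppose that no root of $\bT$ is trivial on $\bS$, and let $X\subset\bS^F$ satisfy
$|X|\gg q^s$. Then the conjugates of the images of the elements of $X$ form a subset
of $H$ of density $\gg q^{s-r}$.
\end{lemma}
\Proof
By (\ref{kernel}), all but $O(q^{s-1})$ elements of $X$ are regular, so their
centraliser in $\bG^F$ is $\bT^F$. They represent $\gg q^s$ conjugacy classes of
$\bG^F$, each of density $\gg q^{-r}$.
\qed

Let $\bT_1$ be an $F$-stable maximal torus in an $F$-stable Borel subgroup, and put
$T_1:=\bT_1^F$. The order of $T_1$ is a product of factors $q^i-1$, where $i$ runs
through the lengths of the orbits of $F$ on the simple roots. Thus $i\le2$, except
for the type ${}^3D_4$.

\begin{lemma}\label{even}
Let $r\ge2$. There are normal subsets $A$ and $C$ of $H$, consisting of elements of
order dividing $2|T_1|$, such that the elements of $A$ have even order and
$$\delta(C)\gg1,\qquad
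\delta(A)\gg\begin{cases}1&\hbox{if $q$ is odd,}\\ q^{-1}&\hbox{if $q$ is even.}
\end{cases}$$
\end{lemma}
\Proof
For $C$ we apply Lemma \ref{dens} to $X=T_1$. To define $A$, let $\alpha$ be the
highest root. It is fixed by $F$.

Suppose that $q$ is odd. Since $r\ge2$, there is a root $\beta$ with
$\langle\beta,\alpha^\vee\rangle=1$. So $\alpha^\vee(-1)$ is a non central involution
in $T_1$, and the image of $T_1$ in $H$ is an abelian group of even order. At least
half of the elements of $T_1$ therefore have an image of even order, and we apply
Lemma \ref{dens} to the set of these.

Suppose that $q$ is even. The root subgroups of $\pm\alpha$ generate an $F$-stable
subgroup whose group of fixed points is $\SL(2,q)$. Let $u$ be an involution of this
group. It commutes with the torus $\bS:=(\ker\alpha)^\circ$, which has dimension
$r-1$, and the only roots trivial on $\bS$ are $\pm\alpha$. By (\ref{kernel}) there
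are $\gg q^{r-1}$ elements $t\in\bS^F$ which are killed by no other root. We let $A$
consist of the conjugates of the images of the corresponding elements $tu$. These
images have even order, because the centre of $\bG^F$ has odd order.

The centraliser of such a $t$ is connected and reductive of semisimple rank one, so
it has $\ll q^{r+2}$ points fixed by $F$. The element $u$ has at least $q^2-1$
conjugates under these. Since $tu$ is a Jordan decomposition, the centraliser of
$tu$ in $\bG^F$ has order $\ll q^r$. Conjugate elements $tu$ have conjugate
semisimple parts, so we have $\gg q^{r-1}$ classes. Hence $\delta(A)\gg q^{-1}$.
\qed

For the set $D$ we choose an $F$-stable maximal torus $\bT_2$ such that
$T_2:=\bT_2^F$ has the order given in the following table. Here $\Phi_e$ is the
value at $q$ of the $e$-th cyclotomic polynomial.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Type & $r$ even & $r$ odd\\
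\hline
$A_r$ & $(q^{r+1}-1)/(q-1)$ & $(q^{r+1}-1)/(q-1)$\\
${}^2A_r$ & $(q^{r+1}+1)/(q+1)$ & $q^r+1$\\
$B_r,\ C_r,\ {}^2D_r$ & $q^r+1$ & $q^r+1$\\
$D_r$ & $(q^{r-2}+1)(q^2+1)$ & $(q^{r-1}+1)(q+1)$\\
$G_2$ & $\Phi_6$ & \\
${}^3D_4,\ F_4$ & $\Phi_{12}$ & \\
$E_6$ & $\Phi_9$ & \\
${}^2E_6$ & $\Phi_{18}$ & \\
$E_7$ & & $\Phi_2\Phi_{18}$\\
$E_8$ & $\Phi_{30}$ & \\
\hline
\end{tabular}
\end{center}

None of these polynomials has the factor $\Phi_1$. The factor $\Phi_2$ does not occur
for $r$ even, and it occurs exactly once for $r$ odd. In the last column we take the
Coxeter tori, twisted where appropriate.

\begin{lemma}\label{odd}
Let $r\ge2$, and let $\pi$ be the set of primes which divide $|T_2|$ but not
$2|T_1|$. The set $D$ of all $\pi$-elements of $H$ satisfies
$$\delta(D)\gg\begin{cases}1&\hbox{if $r$ is even,}\\ q^{-1}&\hbox{if $r$ is odd.}
\end{cases}$$
\end{lemma}
\Proof
For $r$ even put $\bS:=\bT_2$. For $r$ odd let $\bS\subset\bT_2$ be the $F$-stable
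subtorus of dimension $r-1$ with $|\bS^F|=|T_2|/(q+1)$. Its complexified cocharacter
lattice is the sum of the eigenspaces of the Coxeter element for the eigenvalues
different from $\pm1$. A Coxeter element, twisted or not, has an eigenvector on which
no root vanishes and whose eigenvalue is a primitive $h$-th root of unity, $h$ being
the corresponding Coxeter number (\cite{Spr}). Here $h>2$, since $r\ge3$. So in both
cases no root is trivial on $\bS$.

The order of $\bS^F$ is a product of numbers $\Phi_e$ with $e\ge3$, and $e=12$ for
the type ${}^3D_4$. Suppose that a prime $\ell$ divides both $\Phi_e$ and $2|T_1|$.
Then the order of $q$ modulo $\ell$ is smaller than $e$. By a classical property of
cyclotomic polynomials, $\ell$ divides $e$ and $\ell^2$ does not divide $\Phi_e$.
Hence the $\pi$-elements of $\bS^F$ form a subgroup of bounded index, and Lemma
\ref{dens} applies to it.
\qed

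\subsection{The case: $r\ge2$, $H\ne\PSL(3,2^f),\ \PSL(4,q)$}

We take $\pi$, $A$, $C$, $D$ from Lemmas \ref{even} and \ref{odd}. Together with
(\ref{mu1}) and (\ref{mu2}) they give the following lower bounds, up to constant
factors.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & $\rho_1$ & $\rho_2$ & $\mu(H)$\\
\hline
$r\ge4$ & $q^{-2}$ & $q^{-3}$ & $q^4$\\
$r=3$, $H\ne\PSL(4,q)$ & $q^{-2}$ & $q^{-3}$ & $q^4$\\
$r=2$, $H\ne\PSL(3,q)$ & $q^{-2}$ & $1$ & $q^3$\\
$\PSL(3,q)$, $q$ odd & $1$ & $1$ & $q^2$\\
\hline
\end{tabular}
\end{center}
In every row $\rho_i\,\mu(H)\gg q$ for $i=1,2$, so Proposition \ref{crit} applies.

\subsection{The case: $H=\PSL(3,q)$, $q$ even}

We use the same sets. Since $\rho_2\gg1$, the triple $(D,D,D)$ is abundant by
Proposition \ref{crit}. An element of $A$ is represented by a matrix with two
different eigenvalues and Jordan blocks of sizes $2$ and $1$. It fixes exactly two
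points and two lines of the projective plane. As $\rho_1\gg q^{-2}$, the triple
$(A,A,C)$ is abundant by Proposition \ref{crit2}.

\subsection{The case: $H=\PSL(4,q)$, or $H=\PSL(2,q)$ with $q$ odd}

In these groups we cannot afford to lose the factor $q+1$, and the roles of the two
tori depend on $q$ modulo $4$. Let $H=\PSL(n,q)$ with $n\in\{2,4\}$. The orders
$$|T_1|=(q-1)^{n-1},\qquad |T_2|=\frac{q^n-1}{q-1}$$
have no odd prime factor in common.

Suppose that $q\not\equiv3\pmod4$, and let $\pi$ be the set of odd prime divisors of
$|T_2|$. The $\pi$-elements of $T_2$ form a subgroup of index at most $4$, so Lemma
\ref{dens} gives a set $D$ with $\rho_2\gg1$. For $n=4$, Lemma \ref{even} gives
$\rho_1\gg q^{-2}$, while $\mu(H)\gg q^3$. For $n=2$ we have $q\equiv1\pmod4$. The
image of $T_1$ in $H$ then has even order $(q-1)/2$, and Lemma \ref{dens} gives sets
$A$ and $C$ with $\rho_1\gg1$.

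Suppose that $q\equiv3\pmod4$, and let $\pi$ be the set of odd prime divisors of
$q-1$. The $\pi$-elements of $T_1$ form a subgroup of index $2^{n-1}$, so
$\rho_2\gg1$. The order of $T_2$ is divisible by $4$, while the centre of $\SL(n,q)$
has order $2$. So the image of $T_2$ in $H$ has even order. Lemma \ref{dens}, applied
to $\bT_2$, gives sets $A$ and $C$ with $\rho_1\gg1$.

In all these cases Proposition \ref{crit} applies.

\subsection{The case: $H={}^2B_2(q),\ {}^2G_2(q),\ {}^2F_4(q)$}\label{suzree}

Here $q$ is an odd power of $2$, of $3$ and of $2$ respectively. Each of these groups
has a cyclic subgroup $T$ of odd order which is the centraliser of each of its non
trivial elements (\cite{Suz}, \cite{Ward}, \cite{Shi}). The data are as follows.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$H$ & $|T|$ & $e=[N_H(T):T]$\\
\hline
${}^2B_2(q)$ & $q+\sqrt{2q}+1$ & $4$\\
${}^2G_2(q)$ & $q+\sqrt{3q}+1$ & $6$\\
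${}^2F_4(q)$ & $q^2+\sqrt{2q^3}+q+\sqrt{2q}+1$ & $12$\\
\hline
\end{tabular}
\end{center}
Let $\pi$ be the set of prime divisors of $|T|$. The centraliser property implies
that $T$ is a Hall subgroup, and that every element of $H$ is either conjugate to an
element of $T$ or a $\pi'$-element. Let $D$ be the set of conjugates of the non
trivial elements of $T$, and let $C$ be its complement. Then
$\delta(D)=(1-1/|T|)/e$ and $\delta(C)\ge3/4$. In particular $(D,D,D)$ is abundant.

The group ${}^2G_2(q)$ has a cyclic maximal torus of even order $q-1$. It is the
centraliser of each of its elements of order greater than $2$, and has index $2$ in
its normaliser (\cite{Ward}). The conjugates of its elements of even order form a set
$A$ with $\delta(A)\gg1$, and Proposition \ref{crit} applies.

In the other two groups let $A$ be the set of non trivial unipotent elements. By
Steinberg's theorem, the number of unipotent elements is the square of the order of a
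Sylow $2$-subgroup. For ${}^2F_4(q)$ this gives $\delta(A)\gg q^{-2}$, so
$\rho_1\gg q^{-4}$. As $\mu(H)\ge d(H)\gg q^5$ by \cite{LaSe}, Proposition \ref{crit}
applies. For ${}^2B_2(q)$ we get $\delta(A)\gg q^{-1}$. Every element of $A$ lies in
exactly one Borel subgroup, so Proposition \ref{crit2} applies.

\medskip
All sequences have now been treated, and Proposition \ref{key} is proved.

\subsection{The case: powers of $\PSL(2,2^f)$}

The squares of these groups were considered in \cite{FP}. For all higher powers we
have

\begin{prop}\label{l2}
Let $k\ge2$. Then $\PSL(2,2^f)^k$ is mixable for all sufficiently large $f$.
\end{prop}
\Proof
Put $q=2^f$ and $H=\PSL(2,q)$. Let $A$ be the set of involutions. Let $C$ and $D$ be
the sets of non trivial elements of order dividing $q-1$ and $q+1$ respectively. Then
$\delta(A)=1/q$, and $\delta(C)$ and $\delta(D)$ tend to $1/2$. Non trivial elements
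have at most two fixed points on the projective line. So $(A,C,C)$ is abundant by
Proposition \ref{crit2}, and $(D,D,D)$ by Proposition \ref{crit}.

For large $f$ choose $k$ inequivalent spherical triples $[a_i,b_i,c_i]$ in
$A\times C\times C$, and replace the last one by $[c_k,a_k,b_k]$. The triples remain
inequivalent, so they define a spherical triple of $H^k$. Its first two entries have
even order, and all three have order dividing $2(q-1)$. Similarly $k$ inequivalent
spherical triples in $D\times D\times D$ define one whose entries have order dividing
$q+1$. The numbers $2(q-1)$ and $q+1$ are coprime.
\qed

\section{Existence and number of the surfaces}\label{moduli}

Theorem \ref{main} follows from Proposition \ref{key}, Lemma \ref{powers} and
Proposition \ref{l2}. The first assertion of Theorem \ref{geom} then follows from
Theorem \ref{dict} and Propositions \ref{BCG} and \ref{except}.

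Beauville surfaces are rigid (\cite{Cat}), so each isomorphism class is a connected
component of the moduli space of surfaces of general type. In view of Proposition
\ref{key}, the second assertion of Theorem \ref{geom} is a consequence of the
following estimate for the number of these components.

\begin{prop}
Let $H$ be simple and let $\pi$ be a set of odd primes. There are at least
$n_1(H,\pi)\,n_2(H,\pi)/6$ pairwise non isomorphic Beauville surfaces of mixed type
with group $H_{[4]}$.
\end{prop}
\Proof
Choose representatives of the classes counted by $n_1$ and by $n_2$. Proposition
\ref{BCG} gives $n_1n_2$ structures on $G=H_{[4]}$. Suppose that an automorphism of
$G$ carries one of them to another. It preserves $G^0$, its centre
$\langle z\rangle$ and its commutator subgroup $H\times H$. It cannot exchange the
two copies of $H$, because the orders in the two coordinates are coprime. So it
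induces an equivalence in each coordinate, and the two structures coincide. Thus we
have $n_1n_2$ different orbits of $\Aut(G)$.

The braid $\sigma_1^2$ acts on a spherical triple $[a,b,c]$ as conjugation by
$ab=c^{-1}$. Hence ${\bf B}_3$ acts on the set of $\Aut(G)$-orbits through its
quotient ${\mathfrak S}_3$. Our structures therefore lie in at least $n_1n_2/6$
orbits of ${\bf B}_3\times\Aut(G)$, and we conclude by Theorem \ref{dict}.
\qed

\section{An explicit example}\label{example}

For the groups of Lie type our proof counts triples without exhibiting them. For the
alternating groups the structures can be written down. Take $H=\Alt_{36}$, so that
${\cal P}=\{29,31\}$ in the notation of Section \ref{alt}, and let $\pi=\{29\}$.

The triple $E_{31}=[a,b,c]$ is given by
$$a=(1,32)(2,33)(3,34)(4,35)(5,36)(6,8),\qquad c=(1,2,\ldots,31)$$
and $b=(ca)^{-1}$. Its entries have orders $2$, $34$ and $31$. The triple
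$O_{29}=[w^{-1}xu,\,u^{-1}xv,\,v^{-1}x^{-2}w]$ is given by
$$x=(1,2,\ldots,15),\qquad u=(1,16,17,\ldots,22),$$
$$v=(1,23,24,\ldots,29),\qquad w=(1,30,31,\ldots,36).$$
Its entries all have order $29$.

The resulting triple of $G^0=H\times H\times\Z_2$ has entries of orders $58$, $986$
and $899$. By Hurwitz' formula the curve $C$ satisfies
$$g(C)-1=|H|^2\,\theta,\qquad\hbox{where}\quad
\theta:=1-\frac1{58}-\frac1{986}-\frac1{899}.$$
The rigid surface $S=(C\times C)/H_{[4]}$ has $q(S)=0$ and
$K_S^2=8\chi({\cal O}_S)=2|H|^2\theta^2$.

\end{document}
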